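\documentclass{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\leaf}{\one_{\mathrm{leaf}}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Average Distances of Leaves and Vertices in Random Trees: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How much do the average depth and the average distance in a random tree change when only leaves are counted? Lundblad and Wagner found the limiting first and second moments of both differences for conditioned Bienaym\'e--Galton--Watson trees and for linear preferential attachment trees. Their proof uses generating functions in eight variables and computer algebra. We prove all four of their theorems, with the same constants and no additional assumptions, by short probabilistic arguments that can be checked by hand. For Bienaym\'e--Galton--Watson trees, exchanging a leaf with a fringe subtree cancels the leading terms exactly. The remaining terms involve universal constants, which are determined by one elementary calculation and by the case of full binary trees. For preferential attachment trees, one martingale recursion covers all three varieties.
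\end{abstract}

\section{Introduction}

The \emph{path length} of a rooted tree adds up the depths of its vertices, and the \emph{Wiener index} adds up the distances between them. Keeping only the leaves gives the \emph{external path length} and the \emph{terminal Wiener index}. Each of the four sums becomes an average distance when it is divided by its number of terms.

These averages have order $\sqrt n$ in a conditioned Bienaym\'e--Galton--Watson tree with $n$ vertices, and order $\log n$ in a linear preferential attachment tree. Lundblad and Wagner~\cite{LW} proved that restricting to leaves changes them only by an amount of constant order, and they determined the first two moments of the change. The path length results first appeared in their extended abstract~\cite{LWabs}. They differentiate functional and differential equations for a multivariate generating function, simplify the results in SageMath, and apply singularity analysis. Four families of trees are treated separately, and the cancellation of the leading terms is an outcome of the computation. We know of no other proof.

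In the proof given here, the cancellation takes place before any limit is taken. For Bienaym\'e--Galton--Watson trees it comes from an involution. Afterwards we need only standard facts about distances on the scale $\sqrt n$: Aldous's limit law for the subtree spanned by finitely many uniform vertices~\cite{Aldous}, and the height bound of Addario-Berry, Devroye and Janson~\cite{ADJ}. Neither of these involves leaves or terms of constant order. For preferential attachment trees, the only result we quote is the Azuma--Hoeffding inequality.

Several ingredients have a history. Marckert and Mokkadem~\cite{MM} showed that the depths of leaves and of general vertices behave alike on the scale $\sqrt n$. Copenhaver~\cite{Copenhaver} used a grafting bijection and generating functions to find a constant difference between expected depths when the leaf is drawn from the pooled leaves of all trees of a given size. The involution that exchanges a leaf with a fringe subtree was used by Donderwinkel and Khanfir~\cite{DK} in their work on height and width. Our calculation for full binary trees is a form of the classical relation between their internal and external path lengths~\cite[Section 2.3.4.5]{Knuth}. Martingales for path lengths go back to R\'egnier~\cite{Regnier} and Mahmoud~\cite{Mahmoud}, and one for the number of leaves appears in~\cite[Lemma 3.4]{LW}. What we add is the use of the involution to cancel terms in the moments, the identification of constants through full binary trees, and a depth-weighted version of the leaf martingale.

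Section~\ref{sec:def} states the theorems, and Section~\ref{sec:prelim} describes the strategy and collects the tools. The two models are treated in Sections~\ref{sec:BGW} and~\ref{sec:LPA}, and Section~\ref{sec:ext} comments on the scope of the method.

\section{Definitions and main results}\label{sec:def}

Let $T$ be a tree with root $r$, graph distance $d$ and $n\ge2$ vertices. We write $\deg_+(v)$ for the number of children of $v$, $L$ for the number of leaves (vertices with no children), and $H=\max_v d(r,v)$ for the height. Put
\[
P=\sum_v d(r,v),\qquad W=\sum_{\{u,v\}}d(u,v),
\]
and let $P_E$ and $W_E$ be the same sums taken over leaves and over pairs of leaves. We study
\[
\Delta_P=\frac{P_E}{L}-\frac Pn
\qquad\text{and}\qquad
\Delta_W=\frac{W_E}{\binom L2}-\frac{W}{\binom n2},
\]
where $W_E/\binom L2$ is read as $0$ if $L=1$.

Let $\xi$ be an offspring distribution with $\phi_i=\P(\xi=i)$. The \textbf{conditioned Bienaym\'e--Galton--Watson tree} of size $n$ is the random rooted ordered tree with $n$ vertices whose probabilities are proportional to $\prod_v\phi_{\deg_+(v)}$. We always assume that $\xi$ has mean $1$ and variance $\sigma^2\in(0,\infty)$, and $n$ runs through the sizes that have positive probability.

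\begin{theorem}\label{thm:bgwP}
For conditioned Bienaym\'e--Galton--Watson trees, as $n\to\infty$,
\[
\E(\Delta_P)\to\frac1{\sigma^2},\qquad
\E(\Delta_P^2)\to\frac{2\phi_0+(1-\phi_0)\sigma^2}{3\phi_0\sigma^4}.
\]
In particular, $\Delta_P$ is bounded in probability.
\end{theorem}

\begin{theorem}\label{thm:bgwW}
In the same setting,
\[
\E(\Delta_W)\to\frac2{\sigma^2},\qquad
\E(\Delta_W^2)\to\frac{4(14\phi_0+(1-\phi_0)\sigma^2)}{15\phi_0\sigma^4}.
\]
In particular, $\Delta_W$ is bounded in probability.
\end{theorem}

Now fix $\alpha\in\{-\frac12,-\frac13,\ldots\}\cup[0,\infty)$ and give each vertex the weight $w(v)=1+\alpha\deg_+(v)$. Every tree with $k$ vertices has total weight
\[
s_k=1+(1+\alpha)(k-1).
\]
The \textbf{linear preferential attachment trees} $\T_1,\T_2,\ldots$ start from a single root, and $\T_{k+1}$ arises from $\T_k$ by giving a new child to a vertex $u$ chosen with probability $w(u)/s_k$. These are recursive trees for $\alpha=0$, $d$-ary increasing trees for $\alpha=-1/d$, and generalised plane-oriented recursive trees for $\alpha>0$. Set
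\[
c_\alpha=\frac1{(1+\alpha)(2+\alpha)}.
\]

\begin{theorem}\label{thm:lpaP}
For $T=\T_n$ and $n\to\infty$, we have $\E(\Delta_P)\to c_\alpha$, $\E(\Delta_P^2)\to c_\alpha^2$, and $\Delta_P\to c_\alpha$ in probability.
\end{theorem}

\begin{theorem}\label{thm:lpaW}
For $T=\T_n$ and $n\to\infty$, we have $\E(\Delta_W)\to2c_\alpha$, $\E(\Delta_W^2)\to4c_\alpha^2$, and $\Delta_W\to2c_\alpha$ in probability.
\end{theorem}

\begin{remark}
These are Theorems 2.1--2.4 of~\cite{LW}, except that we do not require $\xi$ to be aperiodic.
\end{remark}

\section{Proof outline and preliminaries}\label{sec:prelim}

Let $\mu$ be the uniform distribution on the leaves of $T$ and $\nu$ the uniform distribution on all its vertices. For a vertex $a$ and a distribution $\pi$ on the vertices, define
\[
D(a)=\sum_x\big(\mu(x)-\nu(x)\big)\,d(a,x),\qquad D(\pi)=\sum_a\pi(a)D(a).
\]
The first lemma reduces both $\Delta_P$ and $\Delta_W$ to $D$. For Bienaym\'e--Galton--Watson trees, we then express the moments of $D(\pi)$ through a few sampled vertices and cancel all but some rare configurations. For preferential attachment trees, we show that $D(a)$ is close to $c_\alpha$ for all $a$ at once.

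The \emph{fringe subtree} $T_v$ consists of $v$ and its descendants. Let it have $N_v$ vertices and $L_v$ leaves, and put $\delta_v=L_v/L-N_v/n$. Throughout, $\|Z\|_p=(\E|Z|^p)^{1/p}$, and implied constants do not depend on $n$ or $T$.

\begin{lemma}\label{lem:det}
In every rooted tree, and for every vertex $a$,
\begin{gather}
\Delta_P=D(r)=\sum_{v\ne r}\delta_v,\qquad |D(a)-D(r)|\le2H\max_v|\delta_v|,\label{eq:base}\\
\big|\Delta_W-2D\big(\tfrac{\mu+\nu}2\big)\big|\le 2H/L.\label{eq:wiener}
\end{gather}
\end{lemma}

\begin{proof}
The depth of $x$ is the number of $v\ne r$ with $x\in T_v$, which gives the formula for $D(r)$. Moving $a$ from the parent of $v$ to $v$ shortens its distance to each vertex of $T_v$ by $1$ and lengthens all other distances by $1$. This changes $D(a)$ by $-2\delta_v$, and \eqref{eq:base} follows. By the symmetry of $d$,
\[
2D\big(\tfrac{\mu+\nu}2\big)=\frac{2W_E}{L^2}-\frac{2W}{n^2}
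=\Big(1-\frac1L\Big)\frac{W_E}{\binom L2}-\Big(1-\frac1n\Big)\frac{W}{\binom n2}.
\]
Both averages lie in $[0,2H]$, so \eqref{eq:wiener} holds.
\end{proof}

In the rest of this section, $T$ is a conditioned Bienaym\'e--Galton--Watson tree. A \emph{list of marks} consists of a fixed number of random vertices that are independent given $T$. Each mark either is the root or has one of the laws $\mu$, $\nu$, $\frac{\mu+\nu}2$. Take the subtree spanned by the root and the marks, and suppress its unmarked non-root vertices of degree two. The result is the \emph{reduced tree} of the list. It has one of finitely many \emph{shapes}, which record the positions of the root and the marks, and its edges have lengths at most $H$.

We use three published facts.
\begin{itemize}
\item[(F1)] The unconditioned branching process has total size $n$ with probability $\Theta(n^{-3/2})$, along the possible sizes~\cite[Lemma 2.1.4]{Kolchin}.
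\item[(F2)] $\|H\|_p=O(\sqrt n)$ for every finite $p\ge1$~\cite[Corollary 1.3]{ADJ}.
\item[(F3)] The reduced tree of $k$ marks with law $\nu$, with lengths multiplied by $\sigma/\sqrt n$, converges in distribution to the following tree $\R_k$. Its shape is uniform among the trees in which the root and the marks are $k+1$ distinct vertices of degree one and all other vertices have degree three. Independently of the shape, its $2k-1$ edge lengths have joint density proportional to $se^{-s^2/2}$, where $s$ is their sum. See Aldous~\cite[Lemma 21, Corollary 22 and Theorem 23]{Aldous}, and \cite[Chapters 6 and 7]{Pitman} or~\cite{HM} for versions that allow periodic $\xi$.
\end{itemize}

Generate the unconditioned tree in depth-first order from independent copies $\xi_1,\xi_2,\ldots$ of $\xi$. If it has size $n$, then $L$ is the number of zeros among $\xi_1,\ldots,\xi_n$. Hoeffding's inequality and (F1) thus give $\P(|L-\phi_0n|>\epsilon n)=O(n^{3/2}e^{-2\epsilon^2n})$ for the conditioned tree. Since $n/L\le n$, it follows that
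\begin{equation}\label{eq:leaves}
\|n/L-1/\phi_0\|_p\to0\quad\text{for every finite }p\ge1.
\end{equation}
With (F2) and the Cauchy--Schwarz inequality, this controls all our error terms:
\begin{equation}\label{eq:errors}
\|H/L\|_2\to0,\qquad \E(H^3/L^2)\to0.
\end{equation}

Let $l$ and $v$ be entries of a list of marks, with laws $\mu$ and $\nu$. Call the pair $(l,v)$ \emph{free} if each of $T_l$ and $T_v$ contains only one entry of the list, counted with multiplicity.

\begin{lemma}\label{lem:swap}
The event that $(l,v)$ is free admits a probability-preserving involution whose only effect on the reduced tree is that $l$ and $v$ trade places. Given $T$ and the other marks, the pair fails to be free with probability $O(H/L)$.
\end{lemma}

\begin{proof}
If the pair is free, then $T_l$ and $T_v$ are disjoint. Cut off both and attach each in the place of the other, with the marks $l$ and $v$ moving along. No other mark moves, the pair is still free, and repeating the operation undoes it. Every vertex keeps its number of children, so neither the probability of the tree nor that of the marks changes.

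The pair fails to be free exactly when $l$ equals a mark outside the pair, or $v$ lies on the path from the root to another entry of the list. These events have probabilities $O(1/L)$ and $O(H/n)$.
\end{proof}

A \emph{form of degree $m$} is a function $F$ of the reduced tree that, for each shape, is a fixed homogeneous polynomial of degree $m$ in the edge lengths. Put $\av F=\E F(\R_k)$, where $k$ counts the marks that are not fixed at the root. This number depends neither on $\xi$ nor on the laws of these $k$ marks.

\begin{lemma}\label{lem:forms}
For every list of marks and every form $F$ of degree $m$,
\[
n^{-m/2}\,\E(F)\to\frac{\av F}{\sigma^m},\qquad
n^{-m/2}\,\E\Big(\frac nL F\Big)\to\frac{\av F}{\phi_0\sigma^m}.
\]
\end{lemma}

\begin{proof}
By linearity, we may assume that no mark has the mixed law $\frac{\mu+\nu}2$. If a mark $l$ has law $\mu$, add a mark $v$ with law $\nu$ to the list. Lemma~\ref{lem:swap} shows that using $v$ in place of $l$ changes the law of the original reduced tree by $O(\E(H/L))=o(1)$ in total variation. Replacing the marks one at a time, we see that (F3) holds for our list. Since $F=O(H^m)$, the variables $n^{-m/2}F$ are bounded in $\|\cdot\|_2$ by (F2). This gives the first limit and, with \eqref{eq:leaves}, the second.
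\end{proof}

\section{Bienaym\'e--Galton--Watson trees}\label{sec:BGW}

Theorems~\ref{thm:bgwP} and~\ref{thm:bgwW} both rest on the next lemma.

\begin{lemma}\label{lem:bgw}
Let $\pi$ be the point mass at the root and $\kappa=\frac13$, or let $\pi=\frac{\mu+\nu}2$ and $\kappa=\frac1{15}$. Then
\[
\E\big(D(\pi)\big)\to\frac1{\sigma^2},\qquad
\E\big(D(\pi)^2\big)\to\frac{1-\kappa}{\sigma^4}+\Big(\frac1{\phi_0}-1\Big)\frac{\kappa}{\sigma^2}.
\]
\end{lemma}

\begin{proof}
For $i=1,2$, take marks $a_i,l_i,v_i$ with laws $\pi,\mu,\nu$, and put $h_i=d(a_i,l_i)-d(a_i,v_i)$. Then $|h_i|\le2H$, and
\[
\E\big(D(\pi)\big)=\E(h_1),\qquad \E\big(D(\pi)^2\big)=\E(h_1h_2).
\]
If $R$ is the subtree spanned by the root and some marks that include $a_i$ and $l_i$, then
\begin{equation}\label{eq:U}
\sum_{v\in R}\big(d(a_i,l_i)-d(a_i,v)\big)=U_i(R)+O(H),
\end{equation}
where $U_i(R)=\int_R\big(d(a_i,l_i)-d(a_i,t)\big)\,dt$ is an integral with respect to length. Along each edge of the reduced tree the integrand has slope $\pm1$, so $U_i$ is a form of degree $2$.

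\medskip\noindent\emph{Step 1: the first moment.}
Use the list $a_1,l_1,v_1$, and let $R'$ be spanned by $r,a_1,l_1$. The involution of Lemma~\ref{lem:swap} reverses the sign of $h_1$, so the event that $(l_1,v_1)$ is free contributes nothing to $\E(h_1)$. Its complement is $\{v_1\in R'\}\cup\{l_1=a_1\}$, and the second of these events has probability at most $1/L$ given $T$. By \eqref{eq:U}, \eqref{eq:errors} and Lemma~\ref{lem:forms},
\begin{equation}\label{eq:first}
\E\big(D(\pi)\big)=\frac{\E\big(U_1(R')\big)}n+O\big(\E(H/L)\big)\to\frac{\gamma_1}{\sigma^2},
\end{equation}
where $\gamma_1=\av{U_1(R')}$ does not depend on $\xi$.

\medskip\noindent\emph{Step 2: cancellation in the second moment.}
Now use all six marks. The involution for a free pair $(l_i,v_i)$ reverses the sign of $h_i$. It changes neither $h_{3-i}$ nor whether the other pair is free. Apply it to the first pair when that pair is free, and to the second when only the second is free. This gives
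\[
\E(h_1h_2)=\E(h_1h_2\one_B),\qquad B=\{\text{neither pair is free}\}.
\]
Let $R$ be spanned by $r,a_1,l_1,a_2,l_2$. Each of the five events
\begin{equation}\label{eq:five}
A=\{v_1,v_2\in R\},\quad\{l_1=l_2\},\quad\{v_1=v_2\},\quad\{l_1=v_2\},\quad\{v_1=l_2\}
\end{equation}
implies $B$. We claim that, given $T$, the sum of their indicators differs from $\one_B$ with probability $O(H/L^2)$. There are two ways in which they can differ.
\begin{itemize}
\item \emph{Two of the five events occur.} Any two of the equalities hold together with probability at most $1/L^2$. An equality holds together with $A$ with probability $O(H/(nL))$. For $l_1=l_2$, this follows by sampling $v_1$ last. For an equality involving $v_i$, use $v_{3-i}\in R$ and sample $v_i$ last.
\item \emph{$B$ occurs but none of the five events does.} Then some $l_i$ lies in $\{a_1,a_2\}$. Otherwise each $v_i$ would lie in $R$ or be a proper ancestor of $v_{3-i}$. The latter cannot hold for both $i$, and $R$ contains the ancestors of its vertices, so $A$ would occur. Now $l_i\in\{a_1,a_2\}$ has probability at most $2/L$, and the other pair then fails to be free with probability $O(H/L)$ by Lemma~\ref{lem:swap}.
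\end{itemize}
This proves the claim. Hence, up to $O(\E(H^3/L^2))=o(1)$, the second moment is the sum of the expectations of $h_1h_2$ on the five events in \eqref{eq:five}.

\medskip\noindent\emph{Step 3: the five contributions.}
Summing over $v_1$ and $v_2$ with \eqref{eq:U}, we obtain
\[
\E(h_1h_2\one_A)=n^{-2}\,\E\big(U_1(R)U_2(R)+O(H^3)\big)\to\frac{\gamma_2}{\sigma^4},
\]
where $\gamma_2=\av{U_1(R)U_2(R)}$ does not depend on $\xi$. For the equalities, we introduce a form of degree $2$:
\[
K(x,y,z)=\big(d(a_1,x)-d(a_1,y)\big)\big(d(a_2,x)-d(a_2,z)\big).
\]
Given $T$ and one of the equalities, the common vertex and the other four marks are independent, and we have the following table.
\[
\begin{array}{c|c|c|c}
\text{event}&\text{probability given }T&\text{law of the common vertex}&h_1h_2\\\hline
l_1=l_2&1/L&\mu&K(l_1,v_1,v_2)\\
v_1=v_2&1/n&\nu&K(v_1,l_1,l_2)\\
l_1=v_2&1/n&\mu&-K(l_1,v_1,l_2)\\
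v_1=l_2&1/n&\mu&-K(l_2,l_1,v_2)
\end{array}
\]
Applying Lemma~\ref{lem:forms} to each row yields
\begin{equation}\label{eq:second}
\E\big(D(\pi)^2\big)\to\frac{\gamma_2}{\sigma^4}+\Big(\frac1{\phi_0}-1\Big)\frac{\av K}{\sigma^2}.
\end{equation}

\medskip\noindent\emph{Step 4: the constants.}
Since $\gamma_1$, $\gamma_2$ and $\av K$ do not depend on $\xi$, we may test \eqref{eq:first} and \eqref{eq:second} on full binary trees, for which $\phi_0=\phi_2=\frac12$ and $\sigma^2=1$. Here $L_v=(N_v+1)/2$ for every $v$, so
\[
\delta_v=\frac{n-N_v}{n(n+1)}\in\Big[0,\frac1n\Big].
\]
As $\sum_{v\ne r}N_v=P\le nH$, \eqref{eq:base} gives $D(a)=1+O(H/n)$ uniformly in $a$. By (F2), both moments of $D(\pi)$ tend to $1$. Therefore
\[
\gamma_1=1,\qquad\gamma_2=1-\av K.
\]

It remains to show that $\av K=\kappa$. Let $m=2k-1$. The total length $s$ of $\R_k$ has density proportional to $s^me^{-s^2/2}$, so $\E(s^2)=m+1$. The edge lengths divided by $s$ are uniform on the simplex and independent of $s$. Thus the product of two different edge lengths has mean $1/m$, and the square of one has mean $2/m$. If two paths have $p$ and $q$ edges, of which $j$ are shared, the product of their lengths has mean $(pq+j)/m$. Taking $k=1,2,3$, we get
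\[
\av{d(r,x)^2}=2,\qquad
\av{d(r,x)d(r,y)}=\frac53,\qquad
\av{d(r,x)d(y,z)}=\frac13\Big(\frac45+\frac{10}5+\frac{10}5\Big)=\frac85,
\]
where the last expression averages over the three shapes of $\R_3$. The law of $\R_k$ is symmetric in the root and the marks. Expanding $K$ therefore gives
\[
\av K=\av{d(a_1,x)d(a_2,x)}-\av{d(a_1,y)d(a_2,z)}.
\]
This is $2-\frac53=\frac13$ when $a_1=a_2=r$, and $\frac53-\frac85=\frac1{15}$ when $\pi=\frac{\mu+\nu}2$.
\end{proof}

\begin{example}
For the path length, Step 1 has no error term. If $l$ is a uniform leaf, then summing $d(r,l)-d(r,v)$ over the vertices $v$ on the path from $r$ to $l$ gives
\begin{equation}\label{eq:exact}
\E(\Delta_P)=\frac1n\,\E\binom{d(r,l)+1}2.
\end{equation}
In particular $\gamma_1=\frac12\av{d(r,l)^2}=1$, as found in Step 4.
\end{example}

\begin{proof}[Proof of Theorems~\ref{thm:bgwP} and~\ref{thm:bgwW}]
We have $\Delta_P=D(r)$, and $\|\Delta_W-2D(\frac{\mu+\nu}2)\|_2\to0$ by \eqref{eq:wiener} and \eqref{eq:errors}. By Lemma~\ref{lem:bgw}, the means tend to $1/\sigma^2$ and $2/\sigma^2$, and the second moments tend to
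\[
\frac{2}{3\sigma^4}+\frac{1-\phi_0}{3\phi_0\sigma^2}
\qquad\text{and}\qquad
4\Big(\frac{14}{15\sigma^4}+\frac{1-\phi_0}{15\phi_0\sigma^2}\Big).
\]
These are the stated values. Boundedness in probability follows from Markov's inequality.
\end{proof}

\section{Increasing trees}\label{sec:LPA}

For $T=\T_n$ we prove an estimate that is uniform in the base vertex.

\begin{lemma}\label{lem:lpa}
We have $\|H\|_4=O(\log n)$ and
\[
\Big\|\max_a|D(a)-c_\alpha|\Big\|_2=O(n^{-1/4}\log n).
\]
\end{lemma}

\begin{proof}
Write $\E_k$ for expectation given $\T_1,\ldots,\T_k$, and let $u$ be the vertex of $\T_k$ that receives the next child. All weights are non-negative, and leaves have weight $1$.

\medskip\noindent\emph{Step 1: the height.}
We use the standard exponential weighting of depths. The sum $S_k=\sum_{v\in\T_k}w(v)2^{d(r,v)}$ increases by $(2+\alpha)2^{d(r,u)}$ in one step, so $\E_k(S_{k+1})=(1+(2+\alpha)/s_k)S_k$. Since $s_k\ge k/2$, this gives $\E(S_n)\le n^C$ for a constant $C$. A deepest vertex is a leaf, so $2^H\le S_n$. Hence $\P(H\ge C\log_2n+t)\le2^{-t}$, and $\|H\|_4=O(\log n)$.

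\medskip\noindent\emph{Step 2: one recursion for two statistics.}
Put $\rho=\frac{1+\alpha}{2+\alpha}$ and $g(v)=\leaf(v)-\frac{w(v)}{2+\alpha}$. In the tree $\T_k$, define
\[
X_k=\sum_vg(v),\qquad Y_k=\sum_vg(v)\,d(r,v)-\frac{\rho s_k}{2+\alpha}.
\]
In $\T_n$ we have $\sum_v\deg_+(v)\,d(r,v)=P-(n-1)$. Together with $\rho^2-\frac{\alpha}{2+\alpha}=\rho c_\alpha$, this shows that
\begin{equation}\label{eq:XY}
X_n=L-\rho n+O(1),\qquad Y_n=P_E-\rho P-\rho c_\alpha n+O(1).
\end{equation}
A new vertex has $g=\rho$, and its arrival lowers $g(u)$ by $\leaf(u)+\frac\alpha{2+\alpha}$. With $\eta(u)=\frac1{2+\alpha}-\leaf(u)$, evaluated in $\T_k$, we get
\[
X_{k+1}-X_k=\eta(u),\qquad Y_{k+1}-Y_k=\eta(u)\,d(r,u)+\frac{\rho}{2+\alpha}.
\]
Because leaves have weight $1$, we have $w(u)\eta(u)=-g(u)$. So both $Z=X$ and $Z=Y$ satisfy
\[
\E_k(Z_{k+1})=\Big(1-\frac1{s_k}\Big)Z_k.
\]
Iterating this and using $s_1=1$, we obtain, for $n\ge2$,
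\[
Z_n=\sum_{k=1}^{n-1}b_{k,n}\big(Z_{k+1}-\E_k(Z_{k+1})\big),\qquad
b_{k,n}=\prod_{j=k+1}^{n-1}\Big(1-\frac1{s_j}\Big)\in[0,1].
\]
As $|\eta|\le1$, these martingale differences are bounded in absolute value by $2$ for $X$ and by $2H$ for $Y$. The Azuma--Hoeffding inequality for $X$ and orthogonality for $Y$ give
\begin{equation}\label{eq:norms}
\|X_n\|_4=O(\sqrt n),\qquad\|Y_n\|_2=O(\sqrt n\log n).
\end{equation}

\medskip\noindent\emph{Step 3: all base vertices.}
Let $v$ be the $j$-th vertex to be added. The total weight of $T_v$ depends only on its size, so the times at which it grows carry no information about its shape. At those times it grows by the same rule as the whole tree. Given $N_v=m$, it is therefore distributed as $\T_m$. By \eqref{eq:XY} and \eqref{eq:norms}, $\E\big((L_v-\rho N_v)^4\big)=O(n^2)$ uniformly in $j$. Summing over $j$ shows that
\[
M=\max_v|L_v-\rho N_v|\quad\text{satisfies}\quad\|M\|_4=O(n^{3/4}).
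\]
Finally, we have the identities
\begin{align*}
\rho n\,\big(D(r)-c_\alpha\big)&=(P_E-\rho P-\rho c_\alpha n)-(L-\rho n)\,P_E/L,\\
\rho n\,\delta_v&=(L_v-\rho N_v)-(L-\rho n)\,L_v/L.
\end{align*}
Here $|L-\rho n|\le M$, $P_E/L\le H$ and $L_v/L\le1$. So \eqref{eq:base} and \eqref{eq:XY} give
\[
\rho n\max_a|D(a)-c_\alpha|\le|Y_n|+5HM+O(1).
\]
The lemma follows from \eqref{eq:norms} and $\|HM\|_2\le\|H\|_4\|M\|_4=O(n^{3/4}\log n)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:lpaP} and~\ref{thm:lpaW}]
The paths from the root to the leaves cover all edges, so $n-1\le HL$. Hence $\|H/L\|_2\le\|H\|_4^2/(n-1)\to0$. Lemmas~\ref{lem:det} and~\ref{lem:lpa} now give $\|\Delta_P-c_\alpha\|_2\to0$ and $\|\Delta_W-2c_\alpha\|_2\to0$. This implies convergence of the first two moments as well as convergence in probability.
\end{proof}

\section{Further extensions}\label{sec:ext}

Lemma~\ref{lem:swap} uses only that the probability of an ordered tree is determined by its multiset of outdegrees. The identity \eqref{eq:exact} thus holds for every simply generated family, with no moment assumption, and for uniform ordered trees with prescribed outdegrees. For preferential attachment trees, Lemma~\ref{lem:lpa} shows that the constant $c_\alpha$ is seen from every base vertex, even one chosen after inspecting the tree.

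Lundblad and Wagner also ask for the limiting distributions of $\Delta_P$ and $\Delta_W$ in Bienaym\'e--Galton--Watson trees. The involution applies to any number of pairs of marks, so it may give access to the higher moments. We do not pursue this here.

\end{document}
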